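\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm, amsmath, amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{A short proof of the theorem on incomparable copies of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katona and Nagy, and independently Dove and Griggs, showed that the largest number of pairwise incomparable copies of a finite poset $P$ in the Boolean lattice $B_n$ is asymptotically $\binom{n}{\lfloor n/2\rfloor}/t$, where $t$ is the least size of the convex hull of a copy of $P$. We give a short self-contained proof, for weak and induced copies alike. The packing is a single level set of an explicit function, so the lexicographic ordering on which both earlier constructions depend is not needed. The same construction gives a relative error of $O(\log n/n)$.
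\end{abstract}

\section{Introduction}

\begin{definition}
Write $B_n$ for the family of all subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion, and let $P$ be a nonempty finite poset. An injection $f:P\to B_n$ is an \emph{embedding} if $a<b$ implies $f(a)\subset f(b)$, and an \emph{induced embedding} if the converse implication holds too. Its image is called a \emph{copy}, respectively an \emph{induced copy}, of $P$.
\end{definition}

\begin{definition}
Two subfamilies of $B_n$ are \emph{incomparable} if no member of either is contained in, or equal to, a member of the other.
\end{definition}

The question is how many pairwise incomparable copies of $P$ fit into $B_n$. The answer depends on how much room a single copy has to occupy.

\begin{notation}
The \emph{convex hull} of $\mathcal F\subseteq B_n$ is
\[
\conv(\mathcal F)=\{X\in B_n : A\subseteq X\subseteq B\text{ for some }A,B\in\mathcal F\}.
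\]
Let $t_1(P)$ be the least size of the convex hull of a copy of $P$ in any Boolean lattice, and let $M_1(P,n)$ be the largest number of pairwise incomparable copies of $P$ in $B_n$. Define $t_2(P)$ and $M_2(P,n)$ in the same way with induced copies. Put $W_n=\binom{n}{\lfloor n/2\rfloor}$.
\end{notation}

\begin{theorem}[Katona and Nagy \cite{kn}; Dove and Griggs \cite{dg}]\label{main}
For every $P$ and for $j=1,2$,
\[
\lim_{n\to\infty}\frac{M_j(P,n)}{W_n}=\frac1{t_j(P)}.
\]
\end{theorem}

The two halves of the statement are Theorems \ref{upper} and \ref{lower} below. Their proofs use no outside results. Throughout, $P$ and $j$ are fixed, $t=t_j(P)$, and ``copy'' means ``induced copy'' when $j=2$.

\begin{remark}
The lower bound is the harder half. In both \cite{kn} and \cite{dg}, part of the ground set is cut into blocks, and a copy of $P$ is placed in the first block on which a set falls into a fixed smallest hull. We keep this idea, and also their division of the subsets of a block into three groups. To keep the copies apart, both papers choose a suitable linear order on the subsets of a block, encode the copies by words, sort the words lexicographically, and give each word its own level or band of levels. What is new here is that the formula \eqref{rank} replaces all of these steps, and that incomparability follows from the few lines of Lemma \ref{monotone}.

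The upper bound is Lubell's chain count \cite{lubell} applied to the hulls, as in \cite{kn,dg}. We arrange it so that neither the induction of \cite{kn} nor the inclusion--exclusion of \cite{dg} is required.
\end{remark}

Exact values are known in special cases. The one-element poset is Sperner's theorem \cite{sperner}, and chains were settled by Griggs, Stahl and Trotter \cite{gst}. Further cases appear in \cite{kn}, and Cz\'edli \cite{czedli} determined $M_2(P,n)$ whenever $P$ has a least and a greatest element.

\section{The upper bound}

The lemma below is not new. It follows from Kleitman's theorem on the number of comparable pairs \cite{kleitman}, and Galliano and Kang \cite{gk} use a similar count for families whose comparability graph has small components. In the direct proof given here, the device of looking from a set towards the middle of the lattice comes from \cite{kn,dg}.

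\begin{lemma}\label{sparse}
Let $n>2t$ and $\mathcal G\subseteq B_n\setminus\{\emptyset,[n]\}$. If every member of $\mathcal G$ is comparable with at most $t$ others, then $(1-2t/n)\,|\mathcal G|\le W_n$.
\end{lemma}

\begin{proof}
The \emph{rivals} of $A\in\mathcal G$ are its proper supersets in $\mathcal G$ if $|A|\le n/2$, and its proper subsets in $\mathcal G$ if $|A|>n/2$. Let $\Gamma_A$ consist of the maximal chains of $B_n$ that contain $A$ but none of its rivals. If $A\subsetneq B$, then $|A|\le n/2$ or $|B|>n/2$. So of any two comparable members, one is a rival of the other, and the sets $\Gamma_A$ are pairwise disjoint.

There are $|A|!\,(n-|A|)!\ge n!/W_n$ maximal chains through $A$. The proportion of them containing a given rival $B$ is $1/\binom{n-|A|}{|B|-|A|}$ if $|A|\le n/2$, and $1/\binom{|A|}{|B|}$ otherwise. Since $B\ne\emptyset,[n]$, this is at most $2/n$. Hence $|\Gamma_A|\ge(1-2t/n)\,n!/W_n$. As there are $n!$ maximal chains in all, summing over $A$ gives the claim.
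\end{proof}

\begin{theorem}\label{upper}
For $n>2t$,
\[
M_j(P,n)\le\frac{W_n}{t\,(1-2t/n)}.
\]
\end{theorem}

\begin{proof}
The right side exceeds $1$, so consider $M\ge2$ pairwise incomparable copies. Their hulls are pairwise incomparable as well. Indeed, if $X\subseteq Y$ lay in the hulls of different copies, then a member of the first copy would lie below $X$ and a member of the second above $Y$. In particular the hulls are disjoint, and none contains $\emptyset$ or $[n]$. Choose $t$ sets from each hull and apply Lemma \ref{sparse} to these $Mt$ sets.
\end{proof}

\section{The lower bound}

Fix a copy $\mathcal F\subseteq B_m$ of $P$ whose hull $\mathcal C$ has exactly $t$ members. For $A\in B_m$ put
\[
w(A)=\begin{cases}
-1&\text{if $A$ contains no member of $\mathcal F$,}\\
\phantom{-}0&\text{if $A\in\mathcal C$,}\\
\phantom{-}1&\text{if $A$ contains a member of $\mathcal F$ and is contained in none.}
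\end{cases}
\]
The conditions $w(A)\ge0$ and $w(A)=1$ both pass to supersets, so $A\subseteq B$ implies $w(A)\le w(B)$.

Let $k\ge1$ and $n\ge N=km$. Cut $[N]$ into $k$ consecutive blocks of size $m$, each identified with $[m]$. For $X\in B_n$, let $X_i\in B_m$ be the trace of $X$ on the $i$th block. Call $X$ \emph{active} if $X_i\in\mathcal C$ for some $i$. The first such block is the \emph{active block} of $X$, and $X^*$ denotes the part of $X$ outside it. For active $X$ define
\begin{equation}\label{rank}
r(X)=|X^*|+(m+1)\sum_{i=1}^k w(X_i).
\end{equation}

Two active sets are \emph{equivalent} if they have the same active block and agree outside it. Replacing the trace on the active block by any other member of $\mathcal C$ changes none of the numbers $w(X_i)$, and therefore changes neither the active block, nor $X^*$, nor $r(X)$. So $r$ is constant on each equivalence class, and each class is order-isomorphic to $\mathcal C$. In particular, each class has $t$ members and contains a copy of $P$.

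\begin{lemma}\label{monotone}
If $X\subseteq Y$ are active and not equivalent, then $r(X)<r(Y)$.
\end{lemma}

\begin{proof}
We have $w(X_i)\le w(Y_i)$ for all $i$. If one of these inequalities is strict, then the second term of \eqref{rank} rises by at least $m+1$, while the first falls by at most $m$, since $|Y^*|\ge|Y|-m\ge|X^*|-m$. If none is strict, then $X$ and $Y$ have the same second term and the same active block. In that case $X^*\subseteq Y^*$, and the inclusion is proper because $X$ and $Y$ are not equivalent.
\end{proof}

\begin{theorem}\label{lower}
$\displaystyle\liminf_{n\to\infty}\frac{M_j(P,n)}{W_n}\ge\frac1t$.
\end{theorem}

\begin{proof}
For any integer $\ell$, the level set $\{X\text{ active}: r(X)=\ell\}$ is a union of equivalence classes, and by Lemma \ref{monotone} these classes are pairwise incomparable. So the level set has at most $t\,M_j(P,n)$ members. A set $X$ is active exactly when $H=X\cap[N]$ is, and then $r(X)=r(H)+|X\setminus[N]|$. Counting the level set according to $H$ gives
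\begin{equation}\label{count}
t\,M_j(P,n)\ \ge\sum_{\text{active }H\subseteq[N]}\binom{n-N}{\ell-r(H)}.
\end{equation}
The sum has $2^N-(2^m-t)^k=2^N(1-\delta^k)$ terms, where $\delta=1-t/2^m\in[0,1)$.

Take $\ell=\lfloor n/2\rfloor$, and let $n\to\infty$ with $k$ fixed. The numbers $r(H)$ do not depend on $n$. For each fixed integer $s$ we have $\binom{n-N}{\ell-s}\sim2^{-N}W_n$, because the ratio of any two such coefficients tends to $1$ and
\begin{equation}\label{split}
W_n=\sum_{s=0}^N\binom Ns\binom{n-N}{\lfloor n/2\rfloor-s}.
\end{equation}
Thus \eqref{count} yields $\liminf_n t\,M_j(P,n)/W_n\ge1-\delta^k$. Now let $k\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Remarks}

No rate of convergence is stated for the lower bounds in \cite{kn,dg}, where the number of levels used is in general exponential in the number of blocks. By contrast, $r(X)$ differs from $|X|$ by only $O(k)$. We can therefore let $k$ grow with $n$ and read off an error term. Implied constants below depend only on $P$.

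\begin{theorem}\label{rate}
$\displaystyle M_j(P,n)=\frac{W_n}{t}\left(1+O\!\left(\frac{\log n}{n}\right)\right)$.
\end{theorem}

\begin{proof}
By Theorem \ref{upper}, only the lower estimate is needed. Let $n$ be large and $k=\lceil2^m\ln n\rceil$, so that $\delta^k\le1/n$. Put $q=n-N\ge n/2$ and $h=\lfloor q/2\rfloor$. For every integer $d$,
\begin{equation}\label{flat}
\binom q{h+d}\ge\left(1-\frac{4d^2}q\right)\binom qh.
\end{equation}
This is trivial if $4d^2\ge q$. Otherwise, for $1\le s\le|d|$, the $s$th step away from $h$ in either direction multiplies the coefficient by at least $\frac{h-s+1}{q-h+s}\ge1-4s/q>0$, and $\sum_{s=1}^{|d|}4s\le4d^2$.

For a uniformly random $H\subseteq[N]$, the quantity
\[
Z(H)=\sum_{i=1}^k\bigl(|H_i|+(m+1)w(H_i)\bigr)
\]
is a sum of $k$ independent bounded variables, so its variance is $O(k)$. Also $|Z(H)-r(H)|\le m$ whenever $H$ is active. With $\mu=\lfloor\mathbb EZ\rfloor$, it follows that
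\[
\sum_{\text{active }H\subseteq[N]}(\mu-r(H))^2=O(k\,2^N).
\]
Using $\ell=h+\mu$ in \eqref{count} and applying \eqref{flat} to each term, we get
\[
t\,M_j(P,n)\ge2^N\binom qh\bigl(1-\delta^k-O(k/q)\bigr).
\]
Finally, $2^N\binom qh\ge W_n$ by \eqref{split}.
\end{proof}

Apart from the logarithm, this error term cannot be improved in general. For the two-element chain and odd $n\ge3$, the maximum is $\binom{n-1}{(n-1)/2}=\frac12W_n(1+1/n)$ by \cite{gst}. We do not know whether the logarithm can always be removed.

\end{document}
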